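\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cp}{\mathcal{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\bnk}{B_n^{(r,k)}}
\newcommand{\snk}{S_n^{(r,k)}}
\newenvironment{prf}[1][Proof]{\par\medskip\noindent\textsc{#1.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\begin{frontmatter}

\title{A $q$-Analogue of the Dual to $(r,k)$-Parking Functions,\\ for Every Rational Slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cp(t)$ be the generating function for the Frobenius characteristics of $r$-parking functions. For $0<k<rn$, Stanley and Wang interpreted the coefficient of $t^n$ in $-\cp(t)^{-k}$ as the characteristic of a permutation action, and they left open the problem of finding a $q$-analogue. We give one, and we prove it for parking functions of any rational slope $r/d$. If $\cp(q,t)$ also records area, then we express the coefficient of $t^n$ in $-\prod_{i=1}^k\cp(q,q^{-i}t)^{-1}$ as an explicit sum in which every term is $h$-positive for real $q\geq1$. The case $d=q=1$ is the theorem of Stanley and Wang. For $n\geq2$ the range $k<rn$ is best possible at every slope. The passage to rational slopes rests on a $q$-difference equation for the area of lattice excursions with arbitrary integer steps, whose coefficients enumerate connected graphs carrying flows.
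\end{abstract}

\end{frontmatter}

\section{Introduction}

Suppose that $n$ cars enter a one-way street with $n$ spaces, and that each takes the first free space at or after the one it prefers. A list of preferences for which every car finds room is a \emph{parking function} \cite{kw}. Equivalently, the sorted list $b_1\leq\cdots\leq b_n$ satisfies $b_i\leq i$. The families of sequences that concern us are all closed under rearrangement, so we list only their weakly increasing members. For such a sequence $b$, let $m_v$ be the number of entries equal to $v$, and put
$$ |b|=\sum_i b_i,\qquad U_b=\prod_v h_{m_v}. $$
Then $U_b$ is the Frobenius characteristic of the symmetric group acting on the rearrangements of $b$. Our notation for the ring $\Lambda$ of symmetric functions is that of \cite[Ch.~7]{ec2}. A symmetric function is \emph{$h$-positive} if its coefficients in the basis $\{h_\lambda\}$ are nonnegative.

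For positive integers $r$ and $k$, the \emph{$(r,k)$-parking functions} are defined by $1\leq b_i\leq k+(i-1)r$. Let
$$ \cp^{(r,k)}(q,t)=\sum_{n\geq0}t^n\sum_b q^{kn+r\binom n2-|b|}\,U_b, $$
where $b$ runs over those of length $n$, and let $\cp^{(r)}=\cp^{(r,1)}$. For $0<k<rn$, let $\bnk$ be the set of weakly increasing sequences $(b_1,\dots,b_n)$ of positive integers such that
$$ b_1\leq k,\qquad b_j\leq (j-1)r\ \text{ whenever } b_j>b_1, $$
and let $\snk=\{b\in\bnk : b_n-b_1<rn-k\}$. Our starting point is the following result of Stanley and Wang \cite[Thms.~3.3 and 4.1]{sw}.

\begin{thm}\label{thm:sw}
{\rm (a)} For $k\geq1$ we have $\cp^{(r,k)}(q,t)=\prod_{i=0}^{k-1}\cp^{(r)}(q,q^it)$.

{\rm (b)} For $0<k<rn$ we have $-[t^n]\,\cp^{(r)}(1,t)^{-k}=\sum_{b\in\snk}U_b$.
\end{thm}

(The definition in \cite{sw} also requires the multiplicity $m$ of $b_1$ to satisfy $rm\geq b_1$. This is automatic, since either $m=n$ or $b_1<b_{m+1}\leq rm$.)

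Part (b) describes a dual to $(r,k)$-parking functions. It is confined to $q=1$ and to integer slopes, and Stanley and Wang left open the problem of finding a $q$-analogue of (b) that extends (a). We remove both restrictions.

Let $r$ and $d$ be coprime positive integers. An \emph{$r/d$-parking function} of length $dn$ is defined by $1\leq b_i\leq 1+(i-1)r/d$; see \cite{alw,ab}. Put
\begin{gather*}
\area(b)=\sum_{i=1}^{dn}\big(1+\lfloor (i-1)r/d\rfloor-b_i\big),\\
\cp^{(r/d)}(q,t)=\sum_{n\geq0}t^n\sum_b q^{\area(b)}U_b,
\end{gather*}
where $b$ runs over those of length $dn$. For $k\geq0$ define
\begin{align*}
\cp^{(r/d,\,k)}(q,t)&=\prod_{i=0}^{k-1}\cp^{(r/d)}(q,q^it),\\
\cp^{(r/d,\,-k)}(q,t)&=\prod_{i=1}^{k}\cp^{(r/d)}(q,q^{-i}t)^{-1}
=1-\sum_{n\geq1}G_n^{(r/d,\,k)}(q)\,t^n.
\end{align*}
We omit $d$ when $d=1$, in agreement with Theorem~\ref{thm:sw}(a). The second line is the only continuation of the first that preserves the product rule \eqref{eq:cocycle} below.

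Our main result (Theorem~\ref{thm:main}) states that for $0<k<rn$,
\begin{equation}\label{eq:intro}
G_n^{(r/d,\,k)}(q)=\sum_{b\in\bnk}W_b(q)\prod_v T_{m_v}(q).
\end{equation}
Here $W_b(q)$ is a power of $q$ times an explicit product of factors $1-q^{-j}$ with $j>0$, and this product is empty exactly when $b\in\snk$. The symmetric function $T_m(q)$ is a sum over certain connected graphs with $rm$ vertices. It is $h$-positive for $q\geq1$, and it equals $h_m$ when $d=1$. Thus \eqref{eq:intro} is $h$-positive for all real $q\geq 1$, and at $d=q=1$ it reduces term by term to Theorem~\ref{thm:sw}(b), which is not used in the proof.

The minus signs in $W_b(q)$ cannot be avoided when $k>r$ (Proposition~\ref{prop:signs}), and positivity fails for $k\geq rn$ when $n\geq2$ (Proposition~\ref{prop:sharp}). For integer slopes and $k>rn$ we give a different interpretation, valid modulo $q^k-1$ (Theorem~\ref{thm:large}). We also supply the path proof of \cite[Prop.~4.4]{sw} that Stanley and Wang asked for.

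For rational slopes the case $k=1$ is the familiar factorization into prime paths; see Aval and Bergeron \cite{ab}. To reach larger $k$ we prove a $q$-difference equation for the area of excursions with arbitrary integer steps (Theorem~\ref{thm:exc}). Two cases of it are known. When no step is below $-1$, it is the equation underlying the $q$-Lagrange inversion of Gessel \cite{gessel} and Garsia \cite{garsia}. When area is ignored, it amounts to Duchon's decomposition into factor-free words \cite{duchon} (see also \cite{bgw}). Our graphs then become the weighted plane trees counted by Kochetkov \cite{koch}, which Lu and Song \cite{ls} encode by excursions. For general steps, area has been studied instead through equations with a catalytic variable \cite{bg,schw}, and Schwerdtfeger \cite{schw} remarks on the lack of an equation of the classical kind.

\section{Two recurrences for $\cp^{(r,k)}$}

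Fix $r$, and write $\Phi_y=\Phi_y(t)=\cp^{(r,y)}(q,t)$ for $y\in\zz$. The product formulas give $\Phi_0=1$ and
\begin{equation}\label{eq:cocycle}
\Phi_{i+j}(t)=\Phi_i(t)\,\Phi_j(q^it)\qquad(i,j\in\zz).
\end{equation}
For $y\in\zz$ and $m\geq0$ put
$$ \xi_{y,m}=q^{(y-1)m+r\binom m2}h_mt^m,\qquad
\eta_{y,m}=(-1)^mq^{ym+r\binom m2}e_mt^m. $$

\begin{lem}
For every $y\in\zz$,
\begin{align}
\Phi_y&=\sum_{m\geq0}\xi_{y,m}\Phi_{y+rm-1},\label{eq:hrec}\\
\Phi_y&=\sum_{m\geq0}\eta_{y,m}\Phi_{y+rm+1}.\label{eq:erec}
\end{align}
\end{lem}

\begin{prf}
If an $(r,1)$-parking function has $m\geq1$ entries equal to $1$, delete them and subtract $1$ from the others. The result is an arbitrary $(r,rm)$-parking function, and the exponent of $q$ drops by $r\binom m2$. This proves \eqref{eq:hrec} for $y=1$. For general $y$, replace $t$ by $q^{y-1}t$, multiply by $\Phi_{y-1}(t)$, and use \eqref{eq:cocycle}.

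Substituting \eqref{eq:hrec} into the right-hand side of \eqref{eq:erec} gives
$$ \sum_{j\geq0}q^{yj+r\binom j2}t^j\,\Phi_{y+rj}\sum_{m=0}^j(-1)^me_mh_{j-m}, $$
and the inner sum vanishes for $j>0$.
\end{prf}

\section{A relation between $r$-parking functions and $r/d$-parking functions}

A \emph{flow graph} on $[N]=\{1,\dots,N\}$ is a simple graph, with a positive integer $\varphi(e)$ on each edge $e$, satisfying two conditions:
\begin{itemize}
\item every vertex $j\geq2$ has a smaller neighbor;
\item if $\pi(j)$ is the least neighbor of $j$, then $\pi(2)\leq\pi(3)\leq\cdots\leq\pi(N)$.
\end{itemize}
In other words, the graph is connected and is numbered in a breadth-first order. Color vertex $1$ black, and give $j\geq 2$ the color (black or white) opposite to that of $\pi(j)$. Direct each edge away from its smaller endpoint if that endpoint is black, and toward it otherwise. Let $\delta(j)$ be the sum of $\varphi$ over the edges leaving $j$ minus the sum over the edges entering $j$.

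Let $Q$ and $x_s$ ($s\in\zz$) be indeterminates. Put $\Gamma_0=1$ and
\begin{equation}\label{eq:gamma}
\Gamma_N=\sum (Q-1)^{\#\text{edges}-N+1}\prod_eQ^{\varphi(e)-1}\prod_{j=1}^Nx_{\delta(j)},
\end{equation}
summed over all flow graphs on $[N]$. For instance, $\Gamma_1=x_0$ and $\Gamma_2=\sum_{c\geq1}Q^{c-1}x_cx_{-c}$. Each monomial in the $x_s$ comes from finitely many graphs, because $\delta(j)$ and the edges joining $j$ to smaller vertices determine the sum of $\varphi$ over its remaining edges. (Weighting connected graphs by powers of $Q-1$ is familiar from the inversion enumerator of trees \cite{gw}.)

Let $T_m(q)$ be the value of $\Gamma_{rm}$ under the specialization
\begin{equation}\label{eq:spec}
Q=q^{1/r},\qquad x_{rj-d}=h_j\ \ (j\geq0),\qquad x_s=0\ \text{ for all other } s.
\end{equation}
By \eqref{eq:gamma}, $T_m(q)$ is $h$-positive for real $q\geq1$.

\begin{thm}\label{thm:relation}
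Each $T_m(q)$ lies in $\Lambda[q]$ and is homogeneous of degree $dm$ as a symmetric function. Let $\theta$ be the $\zz[q,q^{-1}]$-algebra endomorphism of $\Lambda[q,q^{-1}]$ with $\theta(h_m)=T_m(q)$, applied to power series coefficientwise. Then
$$ \cp^{(r/d,\,k)}(q,t)=\theta\big(\cp^{(r,k)}(q,t)\big)\qquad\text{for all } k\in\zz. $$
If $d=1$, then $T_m(q)=h_m$.
\end{thm}

\begin{ex}\label{ex:T}
For $r=1$ and $d=2$ we have $T_1=h_2$, $T_2=h_3h_1+qh_4$, and
$$ T_3=h_3^2+h_4h_1^2+(q-1)h_4h_2+(q+q^2)h_5h_1+q^3h_6. $$
The coefficient of $t^3$ in $\cp^{(1)}(q,t)$ is $q^3h_3+(q^2+2q)h_2h_1+h_1^3$. Its image under $\theta$ contains $h_4h_2$ with coefficient $q^3(q-1)+(q^2+2q)q=q^4+2q^2$. This matches the $1/2$-parking functions $111122$, $111133$, $112222$, whose areas are $4,2,2$.
\end{ex}

We deduce Theorem~\ref{thm:relation} from a result on arbitrary steps. An \emph{excursion} of length $N$ is a sequence $y_0,y_1,\dots,y_N$ of nonnegative integers with $y_0=y_N=0$. Give it the weight $z^N\prod_{i=1}^NQ^{y_i}x_{y_i-y_{i-1}}$, and let $E(z)$ be the total weight of all excursions.

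\begin{thm}\label{thm:exc}
We have
$$ E(z)=\sum_{N\geq0}Q^{\binom N2}\,\Gamma_N\,z^N\,E(z)E(Qz)\cdots E(Q^{N-1}z). $$
\end{thm}

\begin{prf}[Proof of Theorem~\ref{thm:relation}]
Make the specialization \eqref{eq:spec}. If $N$ numbers $rj_i-d$ have sum zero, then coprimality gives $N=rm$ and $\sum j_i=dm$ for some $m$. Hence only excursions of length divisible by $r$ survive, $\Gamma_N=0$ unless $r\mid N$, and $T_m$ has degree $dm$.

The entries of an $r/d$-parking function of length $dn$ lie in $[rn]$. For any weakly increasing $b\in[rn]^{dn}$ put
$$ y_v=r\,\#\{i:b_i\leq v\}-dv\qquad(0\leq v\leq rn), $$
so that $y_0=y_{rn}=0$ and $y_v-y_{v-1}=rm_v-d$. If $b_i>1+(i-1)r/d$, then $y_{b_i-1}<0$. Conversely, if $y_v<0$, then the first entry exceeding $v$ violates its bound. Thus $r/d$-parking functions correspond bijectively to the surviving excursions.

The quantity $\sum_v y_v+r|b|$ depends only on $n$. For the parking function of area zero, $y_v$ is the least nonnegative residue of $-dv$ modulo $r$. It follows that
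$$ \sum_vy_v=r\area(b)+n\binom r2 . $$
Therefore $E(Q^iz)=\cp^{(r/d)}(q,q^it)$ with $t=Q^{\binom r2}z^r$. Since $\binom{rm}2-m\binom r2=r^2\binom m2$, Theorem~\ref{thm:exc} becomes
\begin{equation}\label{eq:funct}
\cp^{(r/d)}(q,t)=\sum_{m\geq0}q^{r\binom m2}\,T_m(q)\,t^m\prod_{i=0}^{rm-1}\cp^{(r/d)}(q,q^it).
\end{equation}

By comparing coefficients, \eqref{eq:funct} determines the $T_m$ from the series and the series from the $T_m$. In particular $T_m\in\Lambda[q,q^{-1}]$, and since $T_m$ is a polynomial in $Q$, it lies in $\Lambda[q]$. By \eqref{eq:hrec} with $y=1$, the series $\cp^{(r)}$ satisfies \eqref{eq:funct} with $h_m$ in place of $T_m$. Hence $\cp^{(r/d)}=\theta(\cp^{(r)})$, and $T_m=h_m$ when $d=1$. The statement for all $k$ follows because $\theta$ is a homomorphism.
\end{prf}

We turn to Theorem~\ref{thm:exc}. It suffices to prove it when only finitely many $x_s$ are nonzero. The coefficients of $z^N$ on both sides are then polynomials, so we may further assume that the $x_s$ are complex numbers and that $0<Q<1$. Put
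$$ X(u)=\sum_sx_su^s,\qquad \zeta(u)=\frac{1-u}{1-Qu}=\sum_{i\geq0}f_iu^i,\qquad
\Delta_n=\prod_{\substack{i,j\in[n]\\ i\neq j}}\zeta(u_i/u_j), $$
so that $f_0=1$ and $f_i=(Q-1)Q^{i-1}$ for $i\geq1$. Define symmetric Laurent polynomials $Y_j$ ($j\in\zz$) in any number of variables $u_i$ by
$$ \prod_i\zeta(wu_i)=\sum_{j\geq0}Y_jw^j,\qquad \prod_i\zeta(w/u_i)=\sum_{j\geq0}Y_{-j}w^j. $$
For a product $O$ of the $Y_j$, define the formal power series
$$ I[O]=\sum_{n\geq0}\frac{z^n}{n!\,(Q-1)^n}\int O(u_1,\dots,u_n)\,\Delta_n\,X(u_1)\cdots X(u_n), $$
where the integral is the average over the torus $|u_1|=\cdots=|u_n|=1$. Finally, write
$$ A(z)=I[1]=\sum_nA_nz^n,\qquad D(z)=\sum_nQ^{\binom n2}A_nz^n. $$

The weight $\Delta_n$ and the partial fraction expansion used below come from the theory of Hall--Littlewood functions \cite[Ch.~III]{mac}, and the twist by $Q^{\binom n2}$ is the usual device of $q$-Lagrange inversion \cite{garsia}. The first lemma is a form of the standard expression of a path generating function as a ratio of determinants; see \cite{hlo} for rational Dyck paths.

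\begin{lem}\label{lem:ratio}
We have $E(z)=D(Qz)/D(z)$.
\end{lem}

\begin{prf}
Cauchy's determinant evaluation gives
$$ \det\left(\frac1{1-Qu_i/u_j}\right)_{i,j=1}^n=\frac{Q^{\binom n2}}{(1-Q)^n}\,\Delta_n. $$
Thus the coefficient of $(-z)^n/n!$ in $D(z)$ is the integral of this determinant times $\prod_i X(u_i)$. Expand the determinant over permutations. The integral factors over cycles, and a cycle of length $N$ contributes $(-1)^{N-1}K_N$, where, with indices modulo $N$,
$$ K_N=\int\prod_{i=1}^N\frac{X(u_i)}{1-Qu_{i+1}/u_i}
=\sum_{y_1,\dots,y_N\geq0}\ \prod_{i=1}^NQ^{y_i}x_{y_i-y_{i-1}}. $$
By the exponential formula, $\log D(z)=-\sum_{N\geq 1}K_Nz^N/N$. Hence
\begin{equation}\label{eq:logder}
z\frac{d}{dz}\log\frac{D(Qz)}{D(z)}=\sum_{N\geq1}(1-Q^N)K_Nz^N.
\end{equation}
Adding $1$ to every $y_i$ shows that $(1-Q^N)K_N$ is the part of $K_N$ with $\min y_i=0$.

Write $E=1/(1-\Pi)$, where $\Pi$ enumerates the prime excursions, those of positive length that meet $0$ only at their ends. A closed walk with minimum $0$ arises in exactly one way by rotating an excursion so that it begins with a chosen step of its first prime factor. So the right-hand side of \eqref{eq:logder} is $z\Pi'E=zE'/E$. Since $E(0)=D(0)=1$, the lemma follows.
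\end{prf}

The key step is to integrate out one variable at a time, in the manner of the Kirkwood--Salsburg equations for a gas.

\begin{lem}\label{lem:loop}
{\rm (a)} We have $A(Qz)-A(z)=z\sum_{j\geq0}x_j\,I[Y_j]$.

{\rm (b)} Let $j_1,\dots,j_l\in\zz$ with $j_1\neq0$. Then
$$ I[Y_{j_1}\cdots Y_{j_l}]=\frac z{Q-1}\sum f_{|i_1|}\cdots f_{|i_l|}\;x_{j-i_1-\cdots-i_l}\;I[Y_{j_1-i_1}\cdots Y_{j_l-i_l}Y_j], $$
summed over all integers $i_1,\dots,i_l,j$ such that each $i_a$ lies weakly between $0$ and $j_a$, $i_1\neq0$, and $jj_1\leq0$.
\end{lem}

\begin{prf}
All the series in (a) and (b) have constant term zero, so fix $n\geq1$. For distinct $u_1,\dots,u_n$ let $R_i=\prod_{a\neq i}\zeta(u_i/u_a)^{-1}$. Then
\begin{equation}\label{eq:pf}
1-\prod_{i=1}^n\zeta(w/u_i)^{-1}=\sum_{i=1}^nR_i\big(1-\zeta(w/u_i)^{-1}\big).
\end{equation}
Indeed, as functions of $w$ both sides vanish at $0$, are bounded at infinity, and have the same residues at their simple poles $u_i$. Letting $w\to\infty$ gives
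\begin{equation}\label{eq:sumR}
Q^n-1=(Q-1)\sum_iR_i.
\end{equation}
Multiplying \eqref{eq:pf} by $\prod_i\zeta(w/u_i)$ and taking coefficients gives
\begin{equation}\label{eq:sumY}
Y_j=\sum_iR_i\big(Y_j-Y_j^{(i)}\big)\qquad(j<0),
\end{equation}
where the superscript $(i)$ means that $u_i$ is omitted. Directly from the definitions we also have
\begin{align}
R_n\Delta_n&=\Delta_{n-1}\prod_{a<n}\zeta(u_a/u_n)=\Delta_{n-1}\sum_{j\geq0}Y_j^{(n)}u_n^{-j},\label{eq:cancel}\\
Y_j&=\sum_if_{|i|}\,u_n^i\,Y^{(n)}_{j-i}\qquad(i\text{ weakly between $0$ and }j).\label{eq:add}
\end{align}
The series in \eqref{eq:cancel} converges uniformly on the torus, so each $R_i\Delta_n$ is bounded there.

For (a), insert \eqref{eq:sumR} into the integral for $(Q^n-1)A_n$. By symmetry the $n$ summands have equal integrals, so we keep the last one and multiply by $n$. Now use \eqref{eq:cancel} and integrate over $u_n$, noting that $\int u_n^{-j}X(u_n)=x_j$. The result is the coefficient of $z^{n-1}$ in $\sum_{j\geq0} x_jI[Y_j]$.

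For (b) with $j_1<0$, apply \eqref{eq:sumY} to $Y_{j_1}$ and again keep $n$ times the last summand. Expand by \eqref{eq:cancel} and \eqref{eq:add}. Subtracting $Y_{j_1}^{(n)}$ removes the terms with $i_1=0$, and the integral over $u_n$ is
$$ \int u_n^{i_1+\cdots+i_l-j}X(u_n)=x_{j-i_1-\cdots-i_l}. $$
The prefactor $nz^n/(n!\,(Q-1)^n)$ is $z/(Q-1)$ times the prefactor for $n-1$ variables, which proves (b) in this case.

The case $j_1>0$ follows from the substitution $u_i\mapsto1/u_i$, which fixes $\Delta_n$, exchanges $Y_j$ with $Y_{-j}$, and exchanges $x_s$ with $x_{-s}$.
\end{prf}

\begin{prf}[Proof of Theorem~\ref{thm:exc}]
Start from Lemma~\ref{lem:loop}(a). Given a term $I[Y_{j_1}\cdots Y_{j_M}]$, stop if all the indices are zero; the term is then $A(z)$. Otherwise let $j_p$ be the first nonzero index, and apply Lemma~\ref{lem:loop}(b) to $Y_{j_p}\cdots Y_{j_M}$, keeping the earlier factors $Y_0=1$ in the list. Each step produces a factor $z$, so the process converges as a formal power series.

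Record the choices in a graph with one vertex for each factor. The step just described creates vertex $M+1$. For each $a$ with $i_a\neq0$, join $a$ to $M+1$ by an edge with $\varphi=|i_a|$, directed away from $a$ if $i_a>0$ and toward $a$ if $i_a<0$. In a run that stops, the current index $j_a$ is thus the net flow from $a$ to the vertices not yet created.

The least neighbor of $M+1$ is $p$, and $p$ never decreases from one step to the next. Vertex $1$ starts with a nonnegative index, and the index $j$ of a new vertex satisfies $jj_p\leq0$. By induction, black vertices always have nonnegative indices and white vertices nonpositive ones. So a run that stops produces a flow graph with the prescribed directions, and the variable $x_s$ introduced with a vertex $a$ has $s=\delta(a)$.

Conversely, take a flow graph on $[N]$. For $a\leq M\leq N$ let $j_a$ be the net flow from $a$ to the vertices greater than $M$. These edges all leave $a$ or all enter $a$, so $j_a\neq0$ exactly when $a$ has a neighbor greater than $M$. For $M<N$ the least such $a$ is $\min_{j>M}\pi(j)=\pi(M+1)$. Hence the graph comes from exactly one run.

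The weight of this run is $z^N(Q-1)^{1-N}\prod_ef_{\varphi(e)}\prod_ax_{\delta(a)}$, which is $z^N$ times the summand in \eqref{eq:gamma}. We conclude that
$$ A(Qz)=A(z)\sum_{N\geq0}\Gamma_Nz^N,\quad\text{that is,}\quad Q^nA_n=\sum_{N=0}^n\Gamma_NA_{n-N}. $$
Multiply by $Q^{\binom n2}z^n$, use $\binom n2=\binom N2+N(n-N)+\binom{n-N}2$, and sum over $n$. This gives
$$ D(Qz)=\sum_{N\geq0}Q^{\binom N2}\Gamma_Nz^ND(Q^Nz). $$
Dividing by $D(z)$ and applying Lemma~\ref{lem:ratio} completes the proof.
\end{prf}

\section{A $q$-analogue of the dual}

Throughout this section $0<k<rn$. For $b\in\bnk$, let $c_v$ be the number of entries greater than $v$. Call a value $v$ occurring in $b$ a \emph{late peak} if
\begin{itemize}
\item $v\geq b_1+rn-k$, and
\item no entry of $b$ lies strictly between $v$ and $v+rm_v$.
\end{itemize}
Define
$$ W_b(q)=q^{r\binom n2-|b|}\prod_{v\text{ a late peak}}\big(1-q^{-m_v(k-rc_v)}\big). $$

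\begin{thm}\label{thm:main}
Let $r$ and $d$ be coprime positive integers, and let $0<k<rn$. Then
$$ G_n^{(r/d,\,k)}(q)=\sum_{b\in\bnk}W_b(q)\prod_vT_{m_v}(q). $$
In particular, $G_n^{(r,k)}(q)=\sum_{b\in\bnk}W_b(q)\,U_b$.
\end{thm}

Before proving the theorem we record its consequences.

\begin{cor}\label{cor:main}
{\rm (a)} $G_n^{(r/d,\,k)}(q)$ is $h$-positive for every real $q\geq1$.

{\rm (b)} Modulo $q^k-1$ we have
$$ G_n^{(r/d,\,k)}(q)\equiv\sum_{b\in\snk}q^{r\binom n2-|b|}\prod_vT_{m_v}(q). $$
\end{cor}

\begin{prf}
A late peak $v$ exceeds $b_1$, so the bound on its first occurrence gives
\begin{equation}\label{eq:late}
b_1+rn-k\leq v\leq r(n-m_v-c_v).
\end{equation}
Hence $k-rc_v>0$, and $W_b(q)\geq0$ for $q\geq1$. This proves (a). A member of $\snk$ has no late peak. For any other $b\in\bnk$, the value $v=b_n$ is a late peak with $c_v=0$, and its factor $1-q^{-km_v}$ vanishes modulo $q^k-1$.
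\end{prf}

At $q=1$ only trees contribute to \eqref{eq:gamma}, and a tree numbered breadth-first is the same thing as a rooted plane tree. So $G_n^{(r/d,\,k)}(1)$ is the Frobenius characteristic of $\mathfrak S_{dn}$ acting on the following objects. Choose $b\in\snk$. For each value $v$ in $b$, choose a rooted plane tree with $rm_v$ vertices and positive integers $\varphi(e)$ on its edges. Then distribute the cars $1,\dots,dn$ among the vertices so that a vertex with $j$ cars has $\delta=rj-d$. For $d=1$ the characteristic is that of Theorem~\ref{thm:sw}(b).

\begin{ex}
Let $r=1$, $k=2$, $n=4$. Then $\snk$ consists of $1111$, $1112$, $1122$, $2222$, $2223$. The other members of $\bnk$ are $1113$ and $1123$, each with the single late peak $3$. Therefore
$$ G_4^{(1,2)}(q)=(q^2+q^{-2})h_4+(q+q^{-3})h_3h_1+h_2^2+(1-q^{-2})(h_3h_1+q^{-1}h_2h_1^2). $$
For $n=3$ the sequences are $111$, $222$, $112$, so with the $T_m$ of Example~\ref{ex:T},
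$$ G_3^{(1/2,\,2)}(q)=(1+q^{-3})T_3+q^{-1}(1-q^{-2})T_2T_1. $$
\end{ex}

\noindent{\bf A special case.} If $k\leq r$, then \eqref{eq:late} is impossible. There are no late peaks, and $G_n^{(r,k)}(q)$ simply enumerates $\snk$ by the statistic $r\binom n2-|b|$. No statistic can play this role for all $n$ when $k>r$, as the next result shows.

\begin{prop}\label{prop:signs}
If $k>r$ and $n=\lfloor k/r\rfloor+1$, then the coefficient of $q^{r\binom n2-nk}h_{n-1}h_1$ in $G_n^{(r,k)}(q)$ is negative.
\end{prop}

\begin{prf}
Suppose that $b\in\bnk$ and $U_b=h_{n-1}h_1$. Then $b$ has two distinct values, both at most $r(n-1)\leq k$, so $|b|<nk$. Only the larger value can be a late peak. Hence $W_b(q)$ has just one positive term, and its exponent exceeds $r\binom n2-nk$. On the other hand, $b=(k-r,\dots,k-r,r(n-1))$ lies in $\bnk$, has a late peak, and satisfies $|b|+k=nk$. It contributes $-q^{r\binom n2-nk}$.
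\end{prf}

We prove Theorem~\ref{thm:main} by combining paths with tilings. A \emph{path from $p$}, where $p\geq1$, is a word in nonnegative integers with the following property. If we start at height $p$ and let a letter $l$ change the height by $rl-1$, then height $0$ is first reached after the last letter. A letter $l$ read at height $y$ has weight $\xi_{y,l}$. The weight of a path is the product of the weights of its letters, and its \emph{degree} is the sum of its letters. A path from $p$ of degree $g$ has $p+rg$ letters. Iterating \eqref{eq:hrec} shows that $\Phi_p$ is the total weight of the paths from $p$.

\begin{lem}\label{lem:paths}
Fix $w\in[k]$. The map $b\mapsto(m_w;\,m_{w+1}\cdots m_{rn})$ is a bijection from $\{b\in\bnk:b_1=w\}$ to the pairs $(m;\gamma)$ in which $rm>w$ and $\gamma$ is a path from $rm-w$ of degree $n-m$. The letter $m_v$ is read at height
\begin{equation}\label{eq:height}
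y_v=r\,\#\{j:b_j<v\}-v+1,
\end{equation}
and $\xi_{1-w,m}$ times the weight of $\gamma$ equals $q^{r\binom n2-|b|}U_bt^n$.
\end{lem}

\begin{prf}
Members of $\bnk$ have all entries less than $rn$. For any weakly increasing $b\in[rn]^n$ with $b_1=w$, the numbers \eqref{eq:height} satisfy $y_w=1-w$, $y_{v+1}=y_v+rm_v-1$, and $y_{rn+1}=0$. Membership in $\bnk$ says that $y_v\geq1$ for every $v>w$ with $m_v>0$. Since $y_v=y_{v+1}+1$ when $m_v=0$, this is equivalent to $y_v\geq1$ for all $w<v\leq rn$. A path from $rm-w$ of degree $n-m$ has $rn-w$ letters, so we obtain the stated bijection. For the weight, observe that
$$ (y_v-1)m_v+r\binom{m_v}2=\sum_{j:\,b_j=v}\big((j-1)r-b_j\big), $$
and sum over $v$.
\end{prf}

Next regard the integers as cells. A \emph{blank} covers one cell and has weight $1$. For $l\geq1$, a \emph{tile} of degree $l$ covers $rl$ consecutive cells $y,\dots,y+rl-1$ and has weight $-\xi_{y,l}$. (A tile covering one cell is different from a blank.) Let $Z_j$ be the total weight of the tilings of the $j$ cells $1-k,\dots,j-k$ by blanks and tiles.

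\begin{lem}\label{lem:tilings}
We have
$$ \Phi_{-k}=Z_k-\sum_{w=1}^k\ \sum_{m:\,rm>w}\xi_{1-w,m}\,Z_{k-w}\,\Phi_{rm-w}. $$
\end{lem}

\begin{prf}
Rewrite \eqref{eq:hrec} as $\Phi_{y-1}=\Phi_y-\sum_{l\geq1}\xi_{y,l}\Phi_{y+rl-1}$. Each term on the right lays down a blank or a tile starting at $y$, and its subscript is the last cell covered. Start with $\Phi_{-k}$ and repeat as long as the subscript is negative. We finish either with a tiling of $1-k,\dots,0$ and the factor $\Phi_0=1$, or with a last tile that runs from a cell $1-w\leq0$ to a cell $rm-w>0$.
\end{prf}

\begin{prf}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:relation} it suffices to treat $d=1$ and then apply $\theta$. The degree of $Z_k$ in $t$ is at most $k/r<n$, so Lemma~\ref{lem:tilings} gives
\begin{equation}\label{eq:Gsum}
G_n^{(r,k)}(q)=[t^n]\sum_{w=1}^k\ \sum_{m:\,rm>w}\xi_{1-w,m}\,Z_{k-w}\,\Phi_{rm-w}.
\end{equation}
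Fix $w$ and $m\leq n$. The relevant terms of $Z_{k-w}\Phi_{rm-w}$ are indexed by pairs $(\tau,\gamma')$ of total degree $n-m$, where $\tau$ is a tiling of the cells $1-k,\dots,-w$ and $\gamma'$ is a path from $rm-w$. We merge each pair into a single path.

Call a word $l\,0^{rl-1}$ with $l\geq1$ a \emph{peak}. Its net change of height is zero, and it never goes below its starting height. Thus inserting a peak before any letter of a path, or deleting a peak from a path, yields a path and leaves the heights of the other letters unchanged. Distinct occurrences of peaks in a word are disjoint.

Consider the positions $w+1,\dots,rn$ and the window
$$ J=\{w+rn-k,\dots,rn-1\}. $$
Since $rn>k$, the window lies among these positions. Match each $v\in J$ with the cell $rn-k-v$. This is an order-reversing bijection from $J$ to the cells of $\tau$.

For each tile of $\tau$, of degree $l$ say, write the peak $l\,0^{rl-1}$ from left to right in the matching positions, and mark it. If $\tau$ has degree $g$, then $rn-w-rg$ positions remain empty, which is exactly the length of $\gamma'$. Fill them in order with the letters of $\gamma'$. The last position is not in $J$, so the result $\gamma$ is a path from $rm-w$ of degree $n-m$.

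Conversely, from such a path $\gamma$ and any set of marked peaks inside $J$ we recover $\tau$ from the positions of the marked peaks, and $\gamma'$ by deleting them. So the pairs $(\tau,\gamma')$ are in bijection with these marked paths.

Let $b$ correspond to $(m;\gamma)$ under Lemma~\ref{lem:paths}. The peaks of $\gamma$ inside $J$ begin precisely at the late peaks of $b$; note that $v+rm_v-1\leq rn-1$ by \eqref{eq:late}. If the peak at $v$ is marked, then by \eqref{eq:height} its tile begins at the cell
$$ rn-k-(v+rm_v-1)=y_v-(k-rc_v). $$
The weight of that tile is therefore $-q^{-m_v(k-rc_v)}\xi_{y_v,m_v}$. The unmarked letters have the same weights in $\gamma'$ as in $\gamma$. Summing over all markings thus multiplies the weight of $\gamma$ by the product of $1-q^{-m_v(k-rc_v)}$ over the late peaks. By Lemma~\ref{lem:paths}, the total contribution of $b$ to \eqref{eq:Gsum} is $W_b(q)U_b$.
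\end{prf}

\textsc{Note.} The heights \eqref{eq:height} also give a path proof of \cite[Prop.~4.4]{sw}. Put $N=rn-k$, and let $\mathcal O$ be a rotation class, of size $p$, of words $\mu_1\cdots\mu_N$ in nonnegative integers with sum $n$. The proposition says that exactly $pk/N$ members of $\snk$ have $m_{b_1}\cdots m_{b_1+N-1}\in\mathcal O$.

Extend a word $\mu\in\mathcal O$ periodically, and put $\sigma_i=\sum_{j=1}^i(r\mu_j-1)$, so that $\sigma_{i+p}=\sigma_i+pk/N$. Since $y_{b_1+i}=1-b_1+\sigma_i$ and $\sigma_N=k$, the word $\mu$ occurs with $b_1=w$ exactly when $1\leq w\leq\min_{i\geq1}\sigma_i$. Let $L_j=\min_{i\geq j}\sigma_i$. The rotation of $\mu$ by $j$ places then occurs $\max(0,L_{j+1}-\sigma_j)=L_{j+1}-L_j$ times. The sum over $0\leq j<p$ is $L_p-L_0=pk/N$. This telescoping of minima is the argument used by Tak\'acs for the ballot theorem \cite{takacs}.

\section{The range $k\geq rn$}

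We first show that the hypothesis of Corollary~\ref{cor:main}(a) cannot be weakened at any slope.

\begin{prop}\label{prop:sharp}
If $n\geq2$ and $k\geq rn$, then the $h$-expansion of $G_n^{(r/d,\,k)}(1)$ has coefficients of both signs.
\end{prop}

\begin{prf}
Write $\cp^{(r/d)}(1,t)=1+F$ with $F=\sum_{i\geq1}F_it^i$. Then
$$ G_n^{(r/d,\,k)}(1)=[t^n]\Big(kF-\binom{k+1}2F^2+\cdots\Big), $$
and the omitted terms involve only $h_\lambda$ with at least three parts. The coefficient of $h_{di}$ in $F_i$ is $1$, so $h_{dn}$ has coefficient $k>0$.

For $0<i<n$, a sequence of $di$ ones followed by $d(n-i)$ copies of $v>1$ is an $r/d$-parking function for exactly $ri$ values of $v$. Taking $i=1$ and $i=n-1$, we find that $h_{d(n-1)}h_d$ has coefficient $k(rn-k-1)$ if $n\geq3$, and half of this if $n=2$. It is negative for $k\geq rn$.
\end{prf}

For integer slopes there is still an interpretation, now in terms of the $e_\lambda$. For $k>rn$, let $C_n^{(r,k)}$ be the set of weakly increasing $b\in[k]^n$ such that, for each value $v$ in $b$, none of $v+1,\dots,v+rm_v$ is congruent modulo $k$ to an entry of $b$.

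\begin{thm}\label{thm:large}
If $n\geq 1$ and $k>rn$, then modulo $q^k-1$,
$$ G_n^{(r,k)}(q)\equiv(-1)^{n-1}\sum_{b\in C_n^{(r,k)}}q^{|b|}\prod_vq^{r\binom{m_v}2}e_{m_v}. $$
\end{thm}

\begin{prf}
Work modulo $q^k-1$ and $t^{n+1}$. Consider increasing walks on $\zz$ in which a step from $y$ to $y+rm+1$ has weight $\eta_{y,m}$. Such a step skips $rm$ integers, and its weight depends on $y$ only modulo $k$. For $0\leq p<k$ and $p'\geq0$, let $M_{p,p'}$ be the total weight of the walks from $p-k$ to $p'$ whose only nonnegative point is the last. By \eqref{eq:cocycle} and \eqref{eq:erec},
\begin{equation}\label{eq:eigen}
\Phi_{-k}\Phi_p=\Phi_{p-k}=\sum_{p'\geq0}M_{p,p'}\Phi_{p'}.
\end{equation}

We claim that $M_{p,p}M_{0,p'}=M_{0,p}M_{p,p'}$. Each side counts pairs of walks that start at $-k$ and $p-k$ and end at $p$ and $p'$ in some order. The pairs that share a negative point are matched by the usual exchange of tails at the first such point. In any other pair, each of the $k$ integers $p-k,\dots,p-1$ is skipped by at least one of the walks. Its weight then has degree at least $k/r>n$ in $t$, and so vanishes. This proves the claim.

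Multiply the claim by $\Phi_{p'}$, sum over $p'$, apply \eqref{eq:eigen}, and cancel the unit $\Phi_{-k}$. We get $M_{p,p}=M_{0,p}\Phi_p$. Also $M_{0,p}=0$ for $p\geq k$, again because $k$ integers are skipped. So \eqref{eq:eigen} with $p=0$ yields
$$ \Phi_{-k}=\sum_{p=0}^{k-1}M_{p,p}. $$
The right-hand side counts two-way infinite walks invariant under translation by $k$, weighted over one period and sorted by their least nonnegative point $p$. Record $m$ copies of $v\in[k]$ when such a walk steps from $v$ to $v+rm+1$. This is a bijection from the walks of degree $n$ to $C_n^{(r,k)}$, and the walk corresponding to $b$ has weight $\prod_v\eta_{v,m_v}$.
\end{prf}

At $q=1$, Theorem~\ref{thm:large} says that $(-1)^{n-1}\omega G_n^{(r,k)}(1)$ is the Frobenius characteristic of $\mathfrak S_n$ acting on the rearrangements of members of $C_n^{(r,k)}$. This case can also be read off from the $e$-expansion in \cite[Thm.~2.1]{sw}. For the remaining value $k=rn$, Stanley and Wang showed that $G_n^{(r,rn)}(1)=rp_n$ \cite[Prop.~5.3]{sw}.

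\medskip
\textsc{Note.} Our proof of Theorem~\ref{thm:exc} is algebraic. We do not know a decomposition of excursions that explains it directly when $Q\neq1$.

\begin{thebibliography}{99}

\bibitem{alw} D. Armstrong, N. A. Loehr, G. S. Warrington, Rational parking functions and Catalan numbers, arXiv:1403.1845.

\bibitem{ab} J.-C. Aval, F. Bergeron, Interlaced rectangular parking functions, arXiv:1503.03991.

\bibitem{bg} C. Banderier, B. Gittenberger, Analytic combinatorics of lattice paths: enumeration and asymptotics for the area, DMTCS Proc. AG (2006) 345--356.

\bibitem{bgw} D. Birmajer, J. B. Gil, M. D. Weiner, On rational Dyck paths and the enumeration of factor-free Dyck words, arXiv:1606.02183.

\bibitem{duchon} P. Duchon, On the enumeration and generation of generalized Dyck words, Discrete Math. 225 (2000) 121--135.

\bibitem{garsia} A. M. Garsia, A $q$-analogue of the Lagrange inversion formula, Houston J. Math. 7 (1981) 205--237.

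\bibitem{gessel} I. Gessel, A noncommutative generalization and $q$-analog of the Lagrange inversion formula, Trans. Amer. Math. Soc. 257 (1980) 455--482.

\bibitem{gw} I. Gessel, D.-L. Wang, Depth-first search as a combinatorial correspondence, J. Combin. Theory Ser. A 26 (1979) 308--313.

\bibitem{hlo} Y. Huang, K. Lau, K. Ono, Rogers--Ramanujan identities from the geometry of $X^a=Y^b$, arXiv:2609.20567.

\bibitem{koch} Yu. Kochetkov, Enumeration of one class of plane weighted trees, arXiv:1310.6208.

\bibitem{kw} A. G. Konheim, B. Weiss, An occupancy discipline and applications, SIAM J. Appl. Math. 14 (1966) 1266--1274.

\bibitem{ls} S. Lu, Y. Song, Enumeration of weighted plane trees by a permutation model, arXiv:2601.07544.

\bibitem{mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{schw} U. Schwerdtfeger, Limit laws for discrete excursions and meanders and linear functional equations with a catalytic variable, arXiv:1105.5175.

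\bibitem{ec2} R. P. Stanley, Enumerative Combinatorics, vol. 2, Cambridge University Press, 1999.

\bibitem{sw} R. P. Stanley, Y. Wang, Some aspects of $(r,k)$-parking functions, J. Combin. Theory Ser. A 159 (2018) 54--78; arXiv:1604.07897.

\bibitem{takacs} L. Tak\'acs, Combinatorial Methods in the Theory of Stochastic Processes, Wiley, 1967.

\end{thebibliography}

\end{document}
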